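\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}
\usepackage{xcolor}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\loss}{\operatorname{loss}}
\title{A $2^{O(n^{2-1/d})}$ upper bound on the number of graphs\\ of VC-dimension $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M_d(n)$ be the number of bipartite graphs with $n$ labelled vertices on each side and VC-dimension at most $d$.
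Alon, Balogh, Bollob\'as, and Morris (JCTB~2011) showed that $\ln M_d(n)=O(n^{2-1/d}(\ln n)^{d+2})$ and asked whether the logarithmic factors can be removed.
Alon, Moran, and Yehudayoff, and later Fox, Pach, and Suk, reduced them to a single factor $\ln n$.

We answer the question by proving $\ln M_d(n)=O(n^{2-1/d})$ for every $d\ge2$.
This is tight for $d=2$, and for $d\ge3$ we improve it to $o(n^{2-1/d})$.
The same bounds hold for non-bipartite graphs.
They follow from a general bound on the size of a hereditary class of matrices in terms of a Tur\'an number.
The proof is phrased in terms of a branching potential like the one that Ghorbani and Mnich introduced to count stable matchings.
\end{abstract}

\section{Introduction}
\label{sec:intro}
All matrices in this paper have entries in $\{0,1\}$.
A set of $k$ columns is \emph{shattered} if the rows, restricted to these columns, display all $2^k$ vectors.
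The \emph{VC-dimension} of a matrix is the largest size of a shattered set of columns.
The VC-dimension of a graph is that of its adjacency matrix.
For a bipartite graph with specified sides, we use the matrix whose rows are one side and whose columns are the other.

The notion goes back to Vapnik and Chervonenkis~\cite{VC} and is basic to learning theory, discrete geometry, and model theory.
It also governs the enumeration of hereditary graph properties.
Alon, Balogh, Bollob\'as, and Morris~\cite{ABBM} showed that almost every graph in a nontrivial hereditary property splits, after a few vertices are removed, into a bounded number of parts of bounded VC-dimension.
The number of such parts enters the error term in their count.

Let $M_d(n)$ be the number of $n\times n$ matrices of VC-dimension at most $d$.
Throughout, $d$ is fixed and implied constants may depend on it.

\paragraph{Lower bounds.}
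Permutation matrices give $M_1(n)\ge n!$.
A graph without a $4$-cycle has VC-dimension at most two.
Taking all subgraphs of the incidence graph of a projective plane therefore gives $\ln M_2(n)=\Omega(n^{3/2})$.

\paragraph{Upper bounds.}
Alon, Balogh, Bollob\'as, and Morris~\cite{ABBM} proved that
\[
 \ln M_d(n)=O\bigl(n^{2-1/d}(\ln n)^{d+2}\bigr),
\]
and asked whether the logarithmic factors can be removed.
Alon, Moran, and Yehudayoff~\cite[Theorem~13]{AMY} obtained $O(n^{2-1/d}\ln n)$.
Fox, Pach, and Suk~\cite[Section~3]{FPS} returned to the question and proved this bound by a different argument, in a more general setting.
We know of no better bound for any $d\ge2$.

\paragraph{Main contribution.}
We remove the last logarithm for every $d\ge2$.
Permutation matrices show that it must stay when $d=1$.

\begin{introthm}
\label{thm:main}
For every $d\ge2$ there is a constant $C_d$ such that, for all $n\ge1$,
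\[
 M_d(n)\le 2^{C_d\,n^{2-1/d}}.
\]
In particular, $M_2(n)=2^{\Theta(n^{3/2})}$.
For every $d\ge3$, we moreover have $M_d(n)=2^{o(n^{2-1/d})}$.
\end{introthm}

We derive this from a statement about general classes.
A class $\cC$ of matrices is \emph{hereditary} if it is closed under deleting and permuting rows, and under deleting and permuting columns.
Write $\cC_n$ for the set of its $n\times n$ members.

A \emph{pattern} is a set $P\subseteq[a]\times[b]$ of at least two positions.
A \emph{copy} of $P$ in $G\subseteq[s]\times[s]$ is a pair $Q=(f,g)$ of injections $f\colon[a]\to[s]$ and $g\colon[b]\to[s]$ such that
\[
 E(Q):=\{(f(x),g(y)):(x,y)\in P\}\subseteq G.
\]
The \emph{Tur\'an number} $z(s,P)$ is the largest size of a set $G\subseteq[s]\times[s]$ with no copy of $P$.
For a set $J$ of positions, let $v(J)$ be the total number of rows and columns that meet $J$.
The \emph{$2$-density} of $P$ is
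\[
 \beta(P)=\max\left\{\frac{|J|-1}{v(J)-2}: J\subseteq P,\ |J|\ge2\right\}.
\]
Call $P$ an \emph{obstruction} for $\cC$ if, however the positions of $[a]\times[b]$ outside $P$ are filled, the positions of $P$ can be filled so that the resulting matrix is not in $\cC$.

\begin{introthm}
\label{thm:general}
Let $P$ be a pattern, and let $1<\alpha<2$ satisfy $(2-\alpha)\beta(P)<1$.
There is a constant $C=C(P,\alpha)$ such that, for every hereditary class $\cC$ with obstruction $P$ and every $n\ge1$,
\[
 |\cC_n|\le\exp\left(C\max_{1\le s\le n}\Bigl(\frac ns\Bigr)^{\alpha}z(s,P)\right).
\]
\end{introthm}

For VC-dimension we use the pattern $U_k$.
Its rows are the subsets $S\subseteq[k]$, its columns are the elements $i\in[k]$, and it consists of the positions $(S,i)$ with $i\in S$.
If a matrix shatters $k$ columns, then its ones contain a copy of $U_k$.
Placing ones on the subsets of an extremal set thus gives
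\begin{equation}
\label{eq:lower}
 M_d(n)\ge2^{z(n,U_{d+1})}.
\end{equation}
We will see in Section~\ref{sec:obstructions} that $U_{d+1}$ is an obstruction for the matrices of VC-dimension at most $d$.

\paragraph{Consequences of Theorems~\ref{thm:main} and~\ref{thm:general}.}
First, the bounds carry over to graphs that need not be bipartite.

\begin{corollary}
\label{cor:graphs}
The number of graphs on $[n]$ of VC-dimension at most $d$ is $2^{\Theta(n^{3/2})}$ for $d=2$, and $2^{o(n^{2-1/d})}$ for $d\ge3$.
\end{corollary}
\begin{proof}
Graphs without $4$-cycles give the lower bound.
For the upper bounds, split $[n]$ repeatedly into halves that are as equal as possible.
Each pair of vertices is separated by exactly one split.
Round $i$ has at most $2^{i-1}$ splits, with halves of size at most $\lceil n/2^i\rceil$.
The matrix between two halves has VC-dimension at most $d$, and this remains true when we pad it by repeating rows and columns.
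Hence the logarithm of the number of graphs is at most
\[
 \sum_{i=1}^{\lceil\log_2n\rceil}2^{i-1}\ln M_d\bigl(\lceil n/2^i\rceil\bigr).
\]
By Theorem~\ref{thm:main}, term $i$ is $O(2^{-i(1-1/d)}n^{2-1/d})$, uniformly in $i$.
For $d\ge3$, each fixed term is also $o(n^{2-1/d})$.
Both claims follow.
\end{proof}

This proof only uses matrices between disjoint vertex sets, so it also covers the $U(d+1)$-free graphs of~\cite{ABBM}.

For $d\ge3$ we do not determine the order of $\ln M_d(n)$.
We do show that its growth exponent is that of a single Tur\'an problem.

\begin{corollary}
\label{cor:exponent}
For every $d\ge2$,
\[
 \limsup_{n\to\infty}\frac{\ln\ln M_d(n)}{\ln n}
 =\limsup_{n\to\infty}\frac{\ln z(n,U_{d+1})}{\ln n}.
\]
\end{corollary}
\begin{proof}
Let $\alpha_0$ be the right-hand side.
By~\eqref{eq:lower}, the left-hand side is at least $\alpha_0$, and so $\alpha_0<2$ by Theorem~\ref{thm:main}.
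Let $J\subseteq U_{d+1}$ attain $\beta=\beta(U_{d+1})\ge1$.
Select each position of $[n]\times[n]$ independently with probability $p=n^{-1/\beta}/2$.
The expected number of selected sets isomorphic to $J$ is at most $n^{v(J)}p^{|J|}\le pn^2/2$.
Deleting a position from each shows that $z(n,U_{d+1})\ge pn^2/2$, so $\alpha_0\ge2-1/\beta$.
Theorem~\ref{thm:general} therefore applies with every $\alpha\in(\alpha_0,2)$ and gives $\ln M_d(n)=O(n^\alpha)$.
\end{proof}

\subsection{Related works}
Two lines of research are closest to ours.
One counts set systems by packing arguments, and the other counts graphs that avoid a subgraph.

\paragraph{Packing and shatter functions.}
A matrix of VC-dimension $d$ shows $O(y^d)$ distinct rows on any $y$ columns~\cite{Sauer,Shelah}.
Given this growth bound, Haussler's packing lemma~\cite{Haussler} lets one order the $n$ rows so that, on average, a row differs from some earlier row in $O(n^{1-1/d})$ positions.
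Naming these positions costs the factor $\ln n$.
Fox, Pach, and Suk~\cite{FPS} assume only the growth bound.
Under that assumption the logarithm is necessary, as we show in Section~\ref{sec:shatter}.
A proof of Theorem~\ref{thm:main} must therefore use more than the number of distinct rows up to a constant factor.

\paragraph{Graphs without a fixed subgraph.}
Kleitman and Winston~\cite{KW} showed that there are $2^{O(n^{3/2})}$ graphs without a $4$-cycle.
Corresponding bounds were proved by Balogh and Samotij~\cite{BS} for complete bipartite graphs, and by Morris and Saxton~\cite{MS} for even cycles.
Using hypergraph containers~\cite{BMS,ST}, Ferber, McKinley, and Samotij~\cite{FMS} found a common generalization.
If a graph containing a cycle has $2$-density $\beta$ and Tur\'an number $O(n^\alpha)$, where $\alpha>2-1/\beta$, then $2^{O(n^\alpha)}$ graphs avoid it.

Theorem~\ref{thm:general} is modelled on their result.
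It gives the bipartite form of that result when $\cC$ consists of the matrices whose ones avoid $P$.
Such a class is closed under changing ones to zeros, and all its members are sparse.
Matrices of bounded VC-dimension have neither property, and Theorem~\ref{thm:general} requires neither.

\subsection{Overview of the proof}

\paragraph{Obstructions.}
A shattered set prescribes zeros as well as ones.
Nevertheless, control over the positions of $U_k$ is enough to create a shattered set, whatever the other entries are.
This matters because $U_{d+1}$ has $2$-density less than $d$, whereas the full $2^{d+1}\times(d+1)$ rectangle does not.

\paragraph{The branching potential.}
Our presentation follows the work of Ghorbani and Mnich~\cite{GM} on stable matchings; see also the measure-and-conquer method~\cite{FGK}.
They give each person a bounded concave weight that reflects how many choices the person still has.
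They bound the logarithm of the number of solutions by the total weight, using induction over a branching step.
To find a suitable step, they sum its cost and its loss of potential over all candidates and compare the two sums.

We phrase our argument in similar terms, for a family $\cA$ of $r\times r$ matrices.
Each position receives a bounded concave weight, namely the entropy of its entry in a uniformly random member of $\cA$.
Let $\varphi(\cA)$ be the average weight.
A step chooses $\ell$ rows and $\ell$ columns, splits $\cA$ according to their entries, and deletes them.
When $m=n-r$ rows and columns have been deleted, our potential has the form
\[
 F_h(\cA)=2nm\,\varphi(\cA)+\text{a reserve depending on $m$}.
\]
At the start only the reserve is present, and it has the size claimed in Theorem~\ref{thm:general}.
The step sizes and the reserve are set by a sequence $h_1,h_2,\ldots$, which we call \emph{admissible} if it meets the two conditions of Definition~\ref{def:admissible}.

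\begin{introthm}
\label{thm:potential}
In the setting of Theorem~\ref{thm:general}, each admissible sequence $h$ makes $F_h$ a branching potential.
\end{introthm}

\paragraph{Branch losses.}
On average, a step with $\ell$ rows and columns costs at most $2n\ell\varphi$.
If $\varphi$ is small, the reserve pays for it.
If $\varphi$ is large, there is a scale $j$ at which many entries take each value with probability at least $2^{-j}$.
Their positions contain many well-distributed copies of $P$.
We find these copies inside random submatrices, as in~\cite{FMS}.

If the entries were independent, Janson's inequality~\cite{Janson} would make it exponentially unlikely that the matrix stays in $\cC$.
They must therefore be dependent, and revealing some rows and columns lowers the weights of the remaining positions.
Trading dependence for a decrease in entropy is a known device; see Raghavendra and Tan~\cite{RT}, and Kozma and Samotij~\cite{KS} for its use with subgraph counts.

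\paragraph{Balancing the scales.}
An entry whose rarer value has probability $2^{-j}$ has weight of order $j2^{-j}$.
The decrease we can guarantee for it is only of order $2^{-j}$.
This ratio $j$ corresponds to the logarithm in the earlier bounds.
We compensate by taking shorter steps, of size about $h_jm$, when $j$ is large.
The condition $(2-\alpha)\beta(P)<1$ leaves a margin that is exponential in $j$, so polynomially small $h_j$ are affordable.

\paragraph{Organization.}
Section~\ref{sec:obstructions} treats the pattern $U_k$, and Section~\ref{sec:crosses} sets up the recurrence.
Section~\ref{sec:potential} defines the potential and deduces all three theorems from a summed criterion~\eqref{eq:BC}.
We bound the dependence between entries in Section~\ref{sec:dependence} and prove the criterion in Section~\ref{sec:cover}.
Section~\ref{sec:shatter} contains the example for shatter functions.

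\section{Shattered sets and obstructions}
\label{sec:obstructions}
The matrices of VC-dimension at most $d$ form a hereditary class.
Here we collect the facts about $U_{d+1}$ that are needed to apply Theorem~\ref{thm:general} to it.

\begin{lemma}
\label{lem:obstruction}
However the positions outside $U_k$ are filled, the positions of $U_k$ can be filled so that all $2^k$ rows are distinct.
Consequently, $U_{d+1}$ is an obstruction for the matrices of VC-dimension at most $d$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial.
Divide the rows $S$ into two halves according to whether $k\in S$.
In each half, the free positions in the first $k-1$ columns form $U_{k-1}$.
By induction, we can fill them so that each half displays every vector of $\{0,1\}^{k-1}$ exactly once.

Pair the two rows that display the same vector.
In each pair, the row with $k\in S$ has a free last entry.
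Give it the value opposite to the last entry of its partner.
\end{proof}

\begin{lemma}
\label{lem:density}
For $d\ge2$ we have $1\le\beta(U_{d+1})<d$.
\end{lemma}
\begin{proof}
Let $J\subseteq U_{d+1}$ with $|J|\ge2$ meet $x$ rows and $y$ columns, and consider $(|J|-1)/(x+y-2)$.
If $y=1$, this ratio is $1$.
If $y=2$, it is at most $(2x-1)/x<2\le d$.
Only one row of $U_{d+1}$ has more than $d$ positions, and it has $d+1$.
So if $y\ge3$, then $|J|\le dx+1$ and the ratio is at most $dx/(x+1)<d$.
\end{proof}

The next bound is due to F\"uredi~\cite{Furedi}.
We include a proof for completeness.

\begin{lemma}
\label{lem:turan}
For $d\ge2$ we have $z(s,U_{d+1})=O(s^{2-1/d})$.
\end{lemma}
\begin{proof}
Put $k=d+1$, and let $G\subseteq[s]\times[s]$ contain no copy of $U_k$.
Let $N_i$ be the set of columns in which row $i$ meets $G$, and put $D_i=|N_i|$.
Call a set of $d$ columns \emph{light} if fewer than $2^k$ rows $i$ have it inside $N_i$.

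Every $k$-subset of $N_i$ contains a light set.
Otherwise, we could assign row $i$ to the whole $k$-set and greedily assign to each proper subset a new row containing it.
This would be a copy of $U_k$.
Hence, if $D_i>d$, then $N_i$ contains at least $\binom{D_i}{k}/(D_i-d)=\binom{D_i}{d}/k$ light sets.
It follows that
\[
 \sum_{i:\,D_i>d}(D_i/d)^d\le\sum_{i:\,D_i>d}\binom{D_i}{d}\le k2^ks^d.
\]
By H\"older's inequality, $|G|\le ds+d(k2^k)^{1/d}s^{2-1/d}$.
\end{proof}

For the last assertion of Theorem~\ref{thm:main} we also use the following result.

\begin{theorem}[Janzer--Pohoata~\cite{JP}]
\label{thm:JP}
Fix integers $q\ge d\ge3$.
An $s\times s$ matrix of VC-dimension at most $d$ with no all-one $q\times q$ submatrix has $o(s^{2-1/d})$ ones.
\end{theorem}

A matrix whose ones contain no copy of $U_{d+1}$ satisfies these hypotheses with $q=2^{d+1}$.
Therefore
\begin{equation}
\label{eq:JP}
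 z(s,U_{d+1})=o(s^{2-1/d})\qquad\text{for }d\ge3.
\end{equation}

\section{Families of matrices and crosses}
\label{sec:crosses}
From here to the end of Section~\ref{sec:cover}, fix $P\subseteq[a]\times[b]$, $\alpha$, $\cC$, and $n$ as in Theorem~\ref{thm:general}.
We may assume that $\cC_n\ne\varnothing$.
Put
\begin{equation}
\label{eq:constants}
 t=|P|,\quad \beta=\beta(P),\quad \gamma=1-(2-\alpha)\beta,\quad
 c=\frac1{t\,4^ta^ab^b},\quad A=\max_{1\le s\le n}\frac{z(s,P)}{s^\alpha}.
\end{equation}
Then $\gamma>0$ and $c\le1/2$.
Also $A\ge1$, because $z(1,P)=1$.

We write $H$ for Shannon entropy with natural logarithms.
We use the chain rule, subadditivity, and the fact that conditioning does not increase entropy.
For a matrix $X$ and a set $T$ of positions, $X_T$ is the restriction of $X$ to $T$.

\subsection{Families obtained by deleting crosses}
A \emph{family of order $r$}, where $0\le r\le n$, is a nonempty set $\cA\subseteq\cC_r$.
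The only family of order zero consists of the empty matrix.

Let $\cA$ have order $r\ge1$, and let $X$ be uniformly distributed on $\cA$.
For $1\le\ell\le r$, an \emph{$\ell$-cross} $T$ is the union of $\ell$ rows and $\ell$ columns, viewed as a set of positions.
For each value $x$ taken by $X_T$, take the members of $\cA$ that agree with $x$ on $T$, and delete the rows and columns of $T$.
Call the resulting set $\cA_{T,x}$.
Since $\cC$ is hereditary, it is a family of order $r-\ell$.
Distinct matrices that agree on $T$ remain distinct after the deletion.
Hence $\pi_x:=\Pr[X_T=x]$ equals $|\cA_{T,x}|/|\cA|$, and
\begin{equation}
\label{eq:recurrence}
 \ln|\cA|=H(X_T)+\sum_x\pi_x\ln|\cA_{T,x}|.
\end{equation}
Given a real function $F$ on families, define
\[
 \cost(T)=H(X_T),\qquad \loss(T)=F(\cA)-\sum_x\pi_xF(\cA_{T,x}).
\]

\begin{definition}
The function $F$ is a \emph{branching potential} if it vanishes on the family of order zero, and every other family has a cross $T$ with $\cost(T)\le\loss(T)$.
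\end{definition}

Ghorbani and Mnich~\cite{GM} branch into two subproblems and require $e^{F_1}+e^{F_2}\le e^F$.
By Jensen's inequality, that requirement implies the corresponding inequality between cost and loss.
Our definition is thus a relaxed version of theirs with many branches.

\begin{lemma}
\label{lem:induction}
If $F$ is a branching potential, then $\ln|\cA|\le F(\cA)$ for every family $\cA$.
\end{lemma}
\begin{proof}
Both sides vanish for order zero.
Otherwise choose $T$ as in the definition.
By~\eqref{eq:recurrence} and induction on the order, $\ln|\cA|\le\cost(T)+F(\cA)-\loss(T)\le F(\cA)$.
\end{proof}

\subsection{Weights of positions}
The \emph{balance} of a position $e$ is $q_e=\min\{\Pr[X_e=0],\Pr[X_e=1]\}$.
Its \emph{weight} is $H(X_e)=W(q_e)$, where
\[
 W(q)=-q\ln q-(1-q)\ln(1-q),\qquad W(0)=0.
\]
Put $\varphi(\cA)=r^{-2}\sum_eW(q_e)$, and let $\varphi=0$ for order zero.
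For a uniformly random $\ell$-cross $T$, the expected decrease in average weight is
\[
 \Delta_\ell=\varphi(\cA)-\E_T\sum_x\pi_x\varphi(\cA_{T,x}).
\]
To estimate it, define the \emph{dependence} of a random matrix $Y$ by
\[
 D(Y)=\sum_e\bigl(H(Y_e)-H(Y_e\mid Y_{-e})\bigr),
\]
where $Y_{-e}$ consists of all entries other than $Y_e$.
Each summand is nonnegative.
An \emph{$L$-box} is the product of a set of $L$ rows and a set of $L$ columns.

\begin{lemma}
\label{lem:averages}
Let $\cA$ have order $r\ge1$, and let $1\le\ell\le r$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A uniformly random $\ell$-cross satisfies $\E_T\cost(T)\le2n\ell\,\varphi(\cA)$.
\item We have $\Delta_r=\varphi(\cA)$.
\item If $\ell<r$ and $B$ is a uniformly random $(\ell+1)$-box, then $\Delta_\ell\ge(\ell+1)^{-2}\,\E_B D(X_B)$.
\end{enumerate}
In particular, $\Delta_\ell\ge0$.
\end{lemma}
\begin{proof}
A given position lies in $T$ with probability at most $2\ell/r$.
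Subadditivity gives $\E_T\cost(T)\le2r\ell\varphi(\cA)$, which proves (i).
Part (ii) holds because deleting an $r$-cross leaves order zero.

For (iii), condition on $X_T=x$.
The rest of $X$ is then uniform on $\cA_{T,x}$.
So $\sum_x\pi_x\varphi(\cA_{T,x})$ is the average of $H(X_e\mid X_T)$ over $e\notin T$.
Choose $T$ uniformly and then $e\notin T$ uniformly.
By symmetry, $e$ is uniform among all positions, and hence
\[
 \Delta_\ell=\E_{T,e}\bigl[H(X_e)-H(X_e\mid X_T)\bigr].
\]
Let $B$ be the box formed by the $\ell$ rows and $\ell$ columns of $T$ together with the row and column of $e$.
Then $B$ is a uniformly random $(\ell+1)$-box, and $e$ is uniform in $B$.
Since $B\setminus\{e\}\subseteq T$, we have $H(X_e\mid X_T)\le H(X_e\mid X_{B\setminus\{e\}})$.
This proves (iii).
\end{proof}

\section{Building the branching potential}
\label{sec:potential}

\subsection{Admissible sequences}
The number $h_j$ will be the relative step size used when the positions of balance at least $2^{-j}$ carry enough weight.
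Small steps are cheap, so we want $h_j$ to decay.
However, the boxes in Lemma~\ref{lem:averages} must remain large enough to contain many copies of $P$, so the decay cannot be too fast.

\begin{definition}
\label{def:admissible}
A sequence $h_1,h_2,\ldots$ of positive numbers is \emph{admissible} if
\begin{enumerate}[label=\textup{(H\arabic*)},ref=H\arabic*,leftmargin=3em]
\item\label{H1} $\sum_{j\ge1}jh_j\le c/16$, and
\item\label{H2} $K:=\sup_{j\ge1}2^{-\gamma j}h_j^{-2}$ is finite.
\end{enumerate}
\end{definition}

Condition~\eqref{H1} implies $h_j\le1/2$ for every $j$.
Since $\sum_jj^{-2}<2$ and $\gamma>0$, the sequence
\begin{equation}
\label{eq:h}
 h_j=\frac c{32j^3}
\end{equation}
is admissible, and its constant $K$ depends only on $P$ and $\alpha$.

Given an admissible sequence, put $\theta_u=KA(u+1)^{\alpha-2}$ for $u\ge0$.
For a family $\cA$ of order $n-m$, define
\begin{equation}
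\label{eq:potential}
 F_h(\cA)=2n\left(m\,\varphi(\cA)+2\sum_{u=m}^{n-1}\theta_u\right).
\end{equation}
This vanishes on the family of order zero.

\subsection{Costs and branch losses}
As in~\cite{GM}, we compare total cost with total loss and do not try to identify a good step directly.

\begin{proposition}
\label{prop:criterion}
Let $h$ be admissible, and let $\cA$ be a family of order $r\ge1$.
There is an $\ell$ with $1\le\ell\le r$ such that the losses of $F_h$ satisfy
\begin{equation}
\label{eq:BC}\tag{BC}
 \sum_T\cost(T)\le\sum_T\loss(T),
\end{equation}
where both sums range over all $\ell$-crosses.
\end{proposition}

The proof occupies Sections~\ref{sec:dependence} and~\ref{sec:cover}.
We first deduce the theorems of the introduction.

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:potential} assuming Proposition~\ref{prop:criterion}]
By~\eqref{eq:BC}, every family of positive order has a cross with $\cost(T)\le\loss(T)$.
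Moreover, $F_h$ vanishes for order zero.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:general} assuming Theorem~\ref{thm:potential}]
Use the sequence~\eqref{eq:h}.
The family $\cC_n$ has $m=0$, so Lemma~\ref{lem:induction} gives
\[
 \ln|\cC_n|\le F_h(\cC_n)=4nKA\sum_{u=1}^nu^{\alpha-2}\le\frac{4K}{\alpha-1}\,An^\alpha.
\]
By the definition of $A$, this is the claim with $C=4K/(\alpha-1)$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:general}]
Take $P=U_{d+1}$, which is an obstruction by Lemma~\ref{lem:obstruction}.
By Lemma~\ref{lem:density}, we can choose $\alpha$ with
\[
 1\le2-1/\beta(P)<\alpha<2-1/d.
\]
Put $\eta=2-1/d-\alpha>0$, and write $z(s,P)=\varepsilon_ss^{2-1/d}$.
Theorem~\ref{thm:general} gives
\[
 \ln M_d(n)\le Cn^{2-1/d}\max_{1\le s\le n}\varepsilon_s(s/n)^\eta.
\]
The sequence $(\varepsilon_s)$ is bounded by Lemma~\ref{lem:turan}, which proves the first assertion.
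For $d=2$, projective planes give the matching lower bound.
For $d\ge3$, we have $\varepsilon_s\to0$ by~\eqref{eq:JP}.
Treating $s\le\sqrt n$ and $s>\sqrt n$ separately shows that the maximum then tends to zero.
\end{proof}

\section{Copies and dependence}
\label{sec:dependence}
In this section we show that a random member of $\cC$ with many positions of large balance has large dependence.
We first distribute mass over the copies of $P$ among these positions.
We then bound the probability that independent entries miss all of these copies.

\subsection{Distributing mass over copies}
For a nonnegative function $w$ on copies and a set $J$ of positions, write
\[
 w[J]=\sum_{Q:\,J\subseteq E(Q)}w(Q).
\]
Thus $w[\varnothing]$ is the total mass.
The next lemma is a fractional form of the sampling argument in~\cite{FMS}.

\begin{lemma}
\label{lem:mass}
Let $G\subseteq[L]\times[L]$, let $1\le s\le L$, and put $p=s/L$.
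There is a nonnegative function $w$ on the copies of $P$ in $G$ such that
\[
 w[\varnothing]\ge\frac{p^2|G|-z(s,P)}t
 \qquad\text{and}\qquad
 w[J]\le p^{v(J)}\quad\text{for every nonempty }J.
\]
\end{lemma}
\begin{proof}
For each $s$-box $B$, consider the copies of $P$ in $G$ whose rows and columns all belong to $B$.
Fix a maximal collection of them with pairwise disjoint sets $E(Q)$.
By maximality, at most $z(s,P)$ positions of $G\cap B$ are uncovered.
The collection therefore has at least $(|G\cap B|-z(s,P))/t$ members.

Choose $B$ uniformly, and let $w(Q)$ be the probability that $Q$ belongs to its collection.
Since $\E|G\cap B|=p^2|G|$, the first inequality follows.
A nonempty set $J$ lies in at most one member of the collection, and in none unless $J\subseteq B$.
Hence $w[J]\le\Pr[J\subseteq B]\le p^{v(J)}$.
\end{proof}

We need Janson's inequality~\cite{Janson} in a form that allows masses.
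His proof applies unchanged, and we give it here.

\begin{lemma}
\label{lem:janson}
Let $0<\rho<1$ and $\kappa>0$.
Let $w$ be a nonnegative function on a finite set $\mathcal Q$ of copies of $P$, with $w[J]\le\kappa\rho^{|J|}$ for every nonempty $J$.
Suppose that the positions used by these copies are open independently, each with probability at least $\rho$.
Then
\[
 \Pr[\text{no $Q\in\mathcal Q$ has all of $E(Q)$ open}]\le\exp\left(-\frac{w[\varnothing]}{2^t\kappa}\right).
\]
\end{lemma}
\begin{proof}
By monotonicity, we may assume that all the probabilities equal $\rho$.
Let $O_Q$ be the event that $E(Q)$ is open, and put $S=\sum_Qw(Q)\mathbf 1_{O_Q}$.
Fix $Q$ and write $S=S'+S''$, where $S'$ collects the copies $Q'$ with $E(Q')\cap E(Q)\ne\varnothing$.
Grouping them by this intersection gives
\[
 \E[S'\mid O_Q]\le\sum_{\varnothing\ne J\subseteq E(Q)}w[J]\rho^{t-|J|}\le\Lambda:=2^t\kappa\rho^t.
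\]
Let $\lambda\ge0$.
Given $O_Q$, the other positions are still independent, and both $e^{-\lambda S'}$ and $e^{-\lambda S''}$ are decreasing functions of the open set.
Moreover, $S''$ is independent of $O_Q$, and $S''\le S$.
Harris's inequality~\cite{Harris} says that two decreasing functions of independent variables are nonnegatively correlated.
Together with Jensen's inequality, it gives
\[
 \E[e^{-\lambda S}\mid O_Q]\ge\E[e^{-\lambda S'}\mid O_Q]\;\E e^{-\lambda S''}\ge e^{-\lambda\Lambda}\,\E e^{-\lambda S}.
\]
Consequently,
\[
 -\frac{\mathrm d}{\mathrm d\lambda}\ln\E e^{-\lambda S}
 =\frac{\sum_Qw(Q)\rho^t\,\E[e^{-\lambda S}\mid O_Q]}{\E e^{-\lambda S}}
 \ge w[\varnothing]\rho^te^{-\lambda\Lambda}.
\]
Integrating over $[0,\infty)$ yields $-\ln\Pr[S=0]\ge w[\varnothing]\rho^t/\Lambda=w[\varnothing]/(2^t\kappa)$.
If no copy is open, then $S=0$, so the lemma follows.
\end{proof}

\subsection{Obstructions force dependence}
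The values that must be avoided on a copy depend on the other entries of its $a\times b$ submatrix.
Those entries are random, and they may belong to other copies.
We separate these two roles by colouring the rows and columns.

\begin{proposition}
\label{prop:dependence}
Let $1\le L\le n$ and $0<\rho\le1/2$.
Let $Y$ be a random member of $\cC_L$ with any distribution.
Let $G$ be the set of positions at which $Y$ takes each value with probability at least $\rho$.
Then
\[
 D(Y)\ge c\rho\Bigl(|G|-2AL^2(L\rho^\beta)^{\alpha-2}\Bigr).
\]
\end{proposition}
\begin{proof}
If $L\rho^\beta<1$, the right-hand side is negative, since $A\ge1$ and $\alpha<2$.
So assume $L\rho^\beta\ge1$, and put $s=\lfloor L\rho^\beta\rfloor$ and $p=s/L$.
Then $p\le\rho^\beta$ and $L\rho^\beta/2\le s\le n$.
Hence
\begin{equation}
\label{eq:threshold}
 \frac{z(s,P)}{p^2}\le AL^2s^{\alpha-2}\le2AL^2(L\rho^\beta)^{\alpha-2}.
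\end{equation}
Take $w$ from Lemma~\ref{lem:mass}.
If a nonempty set $J$ lies in some $E(Q)$, then $\beta(v(J)-2)\ge|J|-1$.
Therefore
\begin{equation}
\label{eq:spread}
 w[J]\le p^2p^{v(J)-2}\le\kappa\rho^{|J|},\qquad\text{where }\kappa=p^2/\rho.
\end{equation}
For every other nonempty $J$ we have $w[J]=0$.
These bounds remain true when copies are discarded.

\emph{Step 1. Separating the positions.}
Colour the rows by $\chi\colon[L]\to[a]$ and the columns by $\chi'\colon[L]\to[b]$.
Call a copy $(f,g)$ \emph{aligned} if $\chi\circ f$ and $\chi'\circ g$ are identity maps.
Under uniformly random colourings, each copy is aligned with probability $a^{-a}b^{-b}$.
Fix colourings for which the aligned copies have mass at least $a^{-a}b^{-b}w[\varnothing]$.

The \emph{colour} of a position $(i,i')$ is $(\chi(i),\chi'(i'))$.
Let $R$ be the set of positions whose colour lies in $P$, and let $Z$ be its complement.
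For an aligned copy $Q$, we have $E(Q)\subseteq R\cap G$, and all other positions of its $a\times b$ submatrix lie in $Z$.

\emph{Step 2. Comparing with independent entries.}
Let $\nu$ be the product of the distributions of the entries $Y_e$ with $e\in R$.
For each value $y$ taken by $Y_Z$, let $\mu_y$ be the distribution of $Y_R$ given $Y_Z=y$, and let $S_y$ be its support.
Note that $\nu$ is positive on $S_y$.
By the chain rule, $H(Y_R\mid Y_Z)\ge\sum_{e\in R}H(Y_e\mid Y_{-e})$.
Also, $\sum_{e\in R}H(Y_e)=-\E\ln\nu(Y_R)$.
Thus
\begin{align}
 D(Y)&\ge\sum_{e\in R}H(Y_e)-H(Y_R\mid Y_Z)\notag\\
 &=\sum_y\Pr[Y_Z=y]\sum_{u\in S_y}\mu_y(u)\ln\frac{\mu_y(u)}{\nu(u)}
 \ge\sum_y\Pr[Y_Z=y]\,\bigl(-\ln\nu(S_y)\bigr),
\label{eq:relative}
\end{align}
where the last step is Jensen's inequality.

\emph{Step 3. Bounding the support.}
Fix $y$.
For an aligned copy $Q$, the value $y$ fills all positions of its submatrix outside $E(Q)$.
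Since $P$ is an obstruction, some assignment $\sigma_Q\colon P\to\{0,1\}$ completes this submatrix to a matrix outside $\cC$.
There are $2^t$ assignments.
So for some $\sigma$, the set $\mathcal Q$ of aligned copies with $\sigma_Q=\sigma$ has mass at least $2^{-t}a^{-a}b^{-b}w[\varnothing]$.

Draw $u$ from $\nu$.
Call $e\in R\cap G$ \emph{open} if $u_e$ equals the value of $\sigma$ at the colour of $e$.
These events are independent, and each has probability at least $\rho$.
If some $Q\in\mathcal Q$ has all of $E(Q)$ open, then the matrix formed by $u$ and $y$ has a submatrix outside $\cC$.
As $\cC$ is hereditary, this implies $u\notin S_y$.
Lemma~\ref{lem:janson}, \eqref{eq:spread}, and Lemma~\ref{lem:mass} now give
\[
 -\ln\nu(S_y)\ge\frac{w[\varnothing]}{4^ta^ab^b\,\kappa}
 \ge c\rho\left(|G|-\frac{z(s,P)}{p^2}\right).
\]
Substitute this into~\eqref{eq:relative} and apply~\eqref{eq:threshold}.
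\end{proof}

\section{Covering the costs}
\label{sec:cover}
We now prove the criterion~\eqref{eq:BC}.
Fix an admissible sequence and a family $\cA$ of order $r\ge1$.
Write $m=n-r$ and $\varphi=\varphi(\cA)$.
For $j\ge1$, put $\rho_j=2^{-j}$, and let $\delta_j$ be the proportion of positions with balance at least $\rho_j$.
We first select a scale.

\begin{lemma}
\label{lem:scale}
If $\varphi>0$, then $c\rho_j\delta_j\ge4h_j\varphi$ for some $j\ge1$.
\end{lemma}
\begin{proof}
For $0<q\le1/2$, choose $j\ge1$ with $\rho_j\le q<2\rho_j$.
Then
\[
 W(q)\le q\bigl(1+\ln(1/q)\bigr)\le2\rho_j(1+j\ln2)\le4j\rho_j.
\]
Averaging over the positions gives $\varphi\le\sum_j4j\rho_j\delta_j$.
If the lemma failed, this sum would be less than $(16\varphi/c)\sum_jjh_j$, which is at most $\varphi$ by~\eqref{H1}.
\end{proof}

The next lemma shows that a large average weight drops quickly.

\begin{lemma}
\label{lem:drop}
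If $\varphi>\theta_m$ and $m<2r$, then $m\Delta_\ell\ge2\ell\varphi$ for some $\ell$ with $1\le\ell<r$.
\end{lemma}
\begin{proof}
Take $j$ from Lemma~\ref{lem:scale}, and put
\[
 \rho=\rho_j,\qquad \ell=\lfloor h_jm\rfloor,\qquad L=\ell+1,\qquad \tau=2A(L\rho^\beta)^{\alpha-2}.
\]
We first show that $\tau\le\delta_j/2$.
Since $L\ge1$ and $L>h_jm$, we have $L\ge h_j(m+1)/2$.
As $0<2-\alpha<1$, this gives $L^{\alpha-2}\le(2/h_j)(m+1)^{\alpha-2}$.
Moreover, $\beta(\alpha-2)=\gamma-1$, and $\rho^\gamma\le Kh_j^2$ by~\eqref{H2}.
Hence
\[
 \tau\le\frac{4A(m+1)^{\alpha-2}\rho^{\gamma}}{h_j\rho}
 \le\frac{4h_j\theta_m}{\rho}
 \le\frac{4h_j\varphi}{\rho}
 \le c\delta_j\le\frac{\delta_j}2.
\]

Next we check the range of $\ell$.
If $\ell=0$, then $L\rho^\beta\le1$ and $\tau\ge2A\ge2$, which contradicts $\tau\le\delta_j/2$.
So $\ell\ge1$.
Also $\ell\le m/2<r$.

Let $X$ be uniform on $\cA$.
For every $L$-box $B$, the submatrix $X_B$ is a random member of $\cC_L$.
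A uniformly random $L$-box contains on average $\delta_jL^2$ positions of balance at least $\rho$.
By Lemma~\ref{lem:averages}\,(iii) and Proposition~\ref{prop:dependence},
\[
 \Delta_\ell\ge c\rho(\delta_j-\tau)\ge\frac{c\rho\delta_j}2\ge2h_j\varphi.
\]
Multiplying by $m$ and using $h_jm\ge\ell$ completes the proof.
\end{proof}

\begin{proof}[\bfseries Proof of Proposition~\ref{prop:criterion}]
Let $T$ be a uniformly random $\ell$-cross.
By~\eqref{eq:potential} and $\Delta_\ell\ge0$,
\[
 \E_T\loss(T)=2n\left(m\varphi-(m+\ell)(\varphi-\Delta_\ell)+2\sum_{u=m}^{m+\ell-1}\theta_u\right)
 \ge2n\bigl(m\Delta_\ell-\ell\varphi+2\theta_m\bigr).
\]
By Lemma~\ref{lem:averages}\,(i), $\E_T\cost(T)\le2n\ell\varphi$.
It therefore suffices to find $\ell$ with
\begin{equation}
\label{eq:goal}
 2\ell\varphi\le m\Delta_\ell+2\theta_m.
\end{equation}
If $\varphi\le\theta_m$, take $\ell=1$.
If $m\ge2r$, take $\ell=r$ and use $\Delta_r=\varphi$.
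In the remaining case, Lemma~\ref{lem:drop} provides $\ell$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main}, \ref{thm:general}, and~\ref{thm:potential}.

\section{The logarithm is needed for shatter functions}
\label{sec:shatter}
Fox, Pach, and Suk~\cite{FPS} proved that $2^{O(n^{2-1/d}\ln n)}$ matrices of size $n\times n$ show $O(y^d)$ distinct rows on every set of $y$ columns.
A routine random construction shows that their bound is tight.
In view of Theorem~\ref{thm:main}, this condition and VC-dimension at most $d$ lead to different orders of growth.

\begin{proposition}
For $d\ge2$, there are $2^{\Omega(n^{2-1/d}\ln n)}$ matrices of size $n\times n$ that show at most $(2^d+6d)y^d$ distinct rows on every set of $y\ge1$ columns.
\end{proposition}
\begin{proof}
Let $n$ be large, and set each entry to one independently with probability $p=n^{-1/d}$.
For $y\ge n^{1/d}$ the condition holds, because there are only $n\le y^d$ rows.

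Fix a set of $y<n^{1/d}$ columns, and call a row \emph{heavy} if it has more than $d$ ones there.
The other rows show at most $(y+1)^d\le2^dy^d$ distinct vectors.
Each row is heavy with probability at most $(yp)^{d+1}$.
With $N=6dy^d$, the probability of at least $N$ heavy rows is thus at most
\[
 \left(\frac{en(yp)^{d+1}}N\right)^N=\left(\frac{eyp}{6d}\right)^N\le\left(\frac{yp}e\right)^N.
\]
If $y\le n^{1/(2d)}$, this is at most $n^{-N/(2d)}\le n^{-3y}$.
Otherwise it is at most $e^{-N}\le e^{-12y^2}\le n^{-3y}$.
There are at most $n^y$ sets of $y$ columns, so the condition fails with probability $o(1)$.

By Chebyshev's inequality, the matrix also has at least $pn^2/2$ ones with probability $1-o(1)$.
Any particular matrix with that many ones has probability at most $p^{pn^2/2}$.
Hence at least $\frac12p^{-pn^2/2}=\frac12\exp\bigl(n^{2-1/d}\ln n/(2d)\bigr)$ matrices satisfy the condition.
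\end{proof}

\begin{thebibliography}{ABBM11}
\small
\bibitem[ABBM11]{ABBM} N.~Alon, J.~Balogh, B.~Bollob\'as, and R.~Morris. The structure of almost all graphs in a hereditary property. \emph{J. Combin. Theory Ser. B}, 101:85--110, 2011.
\bibitem[AMY17]{AMY} N.~Alon, S.~Moran, and A.~Yehudayoff. Sign rank versus Vapnik--Chervonenkis dimension. \emph{Sb. Math.}, 208:1724--1757, 2017.
\bibitem[BMS15]{BMS} J.~Balogh, R.~Morris, and W.~Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.}, 28:669--709, 2015.
\bibitem[BS11]{BS} J.~Balogh and W.~Samotij. The number of $K_{s,t}$-free graphs. \emph{J. Lond. Math. Soc.}, 83:368--388, 2011.
\bibitem[FGK09]{FGK} F.~V. Fomin, F.~Grandoni, and D.~Kratsch. A measure \& conquer approach for the analysis of exact algorithms. \emph{J. ACM}, 56(5), 2009.
\bibitem[FMS20]{FMS} A.~Ferber, G.~McKinley, and W.~Samotij. Supersaturated sparse graphs and hypergraphs. \emph{Int. Math. Res. Not.}, 2020(2):378--402, 2020.
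\bibitem[FPS24]{FPS} J.~Fox, J.~Pach, and A.~Suk. Enumeration of intersection graphs of $x$-monotone curves. arXiv:2405.20547. Preliminary version in \emph{Proc. GD 2024}.
\bibitem[F\"ur91]{Furedi} Z.~F\"uredi. On a Tur\'an type problem of Erd\H{o}s. \emph{Combinatorica}, 11:75--79, 1991.
\bibitem[GM26]{GM} E.~Ghorbani and M.~Mnich. A $2.81^n$ upper bound on the number of stable matchings. arXiv preprint, November 2026.
\bibitem[Har60]{Harris} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.
\bibitem[Hau95]{Haussler} D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A}, 69:217--232, 1995.
\bibitem[Jan90]{Janson} S.~Janson. Poisson approximation for large deviations. \emph{Random Structures Algorithms}, 1:221--229, 1990.
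\bibitem[JP24]{JP} O.~Janzer and C.~Pohoata. On the Zarankiewicz problem for graphs with bounded VC-dimension. \emph{Combinatorica}, 44:839--848, 2024.
\bibitem[KS23]{KS} G.~Kozma and W.~Samotij. Lower tails via relative entropy. \emph{Ann. Probab.}, 51:665--698, 2023.
\bibitem[KW82]{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without $4$-cycles. \emph{Discrete Math.}, 41:167--172, 1982.
\bibitem[MS16]{MS} R.~Morris and D.~Saxton. The number of $C_{2\ell}$-free graphs. \emph{Adv. Math.}, 298:534--580, 2016.
\bibitem[RT12]{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{Proc. SODA 2012}, pages 373--387.
\bibitem[Sau72]{Sauer} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A}, 13:145--147, 1972.
\bibitem[She72]{Shelah} S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.}, 41:247--261, 1972.
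\bibitem[ST15]{ST} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent. Math.}, 201:925--992, 2015.
\bibitem[VC71]{VC} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16:264--280, 1971.
\end{thebibliography}
\end{document}
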